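\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\omax}{\otimes_{\max}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Extensions and $E$-theory]{Extensions of $C^*$-algebras and $E$-theory without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$, $B$ be separable $C^*$-algebras, $B$ stable. Manuilov and Thomsen identified the homotopy classes of extensions of $A$ by $B$ with those of translation invariant asymptotic homomorphisms $SA\to B$. We show that translation invariance can be dropped, for all $A$ at once, after replacing $B$ by a $KK$-equivalent separable simple algebra. This is never possible with an exact algebra of non-trivial $E$-theory: for each of these, the compact operators included, there is an $A$ for which the Connes--Higson map is neither injective nor surjective, even on semi-invertible extensions. This answers a question of Manuilov and Thomsen. Finally, the map is an isomorphism for every $B$ as soon as all extensions of $A$ are semi-invertible.
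\end{abstract}

\maketitle

\section{Introduction}

Connes and Higson \cite{CH} attach an asymptotic homomorphism $SA\to B$ to every extension of $A$ by $B$. On homotopy classes this gives a map
\begin{equation}\label{ch}
CH:\Ext_h(A,B)\to E^1(A,B),
\end{equation}
and $E$-theory is a theory of extensions modulo homotopy to the extent that this map is bijective. Manuilov and Thomsen proved in \cite{MT4} that $\Ext_h(A,B)$ is the semigroup $[[SA,B]]_\tau$ of homotopy classes of asymptotic homomorphisms which intertwine the translations of $SA$ with the translations of the parameter. In this picture \eqref{ch} forgets the invariance, and they left open how often that makes a difference. It makes none when $A$ is nuclear or a suspension \cite{MT1}, or more generally when $A$ is homotopy symmetric or shape dominated by a nuclear algebra \cite{MT7}. On the other hand, $\Ext_h(A,\K)$ need not be a group \cite{MT5}; see also \cite{Sh}. That result shows that \eqref{ch} can fail to be bijective, without saying whether injectivity or surjectivity is at fault. Nor does it settle the question, raised in \cite{MT3}, whether $CH$ is an isomorphism on the group $\Ext^{-1/2}(A,B)$ of semi-invertible extensions.

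We first show that the translation invariance can always be removed by a change of the ideal which $KK$-theory does not see. Every $B$ embeds, by a $KK$-equivalence, in a separable simple algebra $B'$ such that
$$
\Ext_h(A,B')\cong[[SA,B']]\cong E^1(A,B)\qquad\text{for every separable }A
$$
(Theorem \ref{positive}). We then show that exact ideals behave in the opposite way. If $B$ is exact and $E(B,B)\neq0$, there is an $A$ for which continuum many homotopy classes of semi-invertible extensions lie in the kernel of $CH$, while the image of $CH$ generates a subgroup of index continuum (Theorem \ref{negative}). So the question from \cite{MT3} has a negative answer in both directions, already for $B=\K$. Moreover, \eqref{ch} can fail to be injective when $A$ is a simple exact reduced group $C^*$-algebra (Theorem \ref{reduced}). Finally, we show that if all extensions of $A$ are semi-invertible, then \eqref{ch} is bijective for every $B$ (Theorem \ref{criterion}). This contains the positive results quoted above.

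Throughout, $A$, $B$ and $C$ are separable $C^*$-algebras, and $B$ is stable unless we say otherwise. Homomorphisms are $*$-homomorphisms, c.c.p. means contractive and completely positive, and $\otimes$ is the minimal tensor product. We write $SB=C_0(\mathbb R)\otimes B$, $IB=C[0,1]\otimes B$, $CB=C_0(0,1]\otimes B$ and $Q(B)=M(B)/B$. An extension is a homomorphism $\psi:A\to Q(B)$, and a homotopy of extensions is a homomorphism $A\to Q(IB)$. We call $\psi$ \emph{asymptotically split} when there is an asymptotic homomorphism $A\to M(B)$ consisting of lifts of $\psi$, and \emph{semi-invertible} when $\psi\oplus\psi'$ is asymptotically split for some $\psi'$. Single and double brackets denote homotopy classes of homomorphisms and of asymptotic homomorphisms. By \cite{DL}, $E^1(A,B)=E(SA,B)=[[SA,B]]$.

We identify $B\otimes\K$ with $B$ in such a way that $b\mapsto b\otimes e_{11}$ is homotopic to the identity. Conjugation by an isometry in $M(B)$ does not change homotopy classes, and the sum of two homomorphisms with orthogonal ranges represents the sum of their classes in $[C,B]$; see \cite{JT}. We shall also use the main result of \cite{MT1}:
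\begin{equation}\label{susp}
\parbox{0.8\textwidth}{\emph{If $A$ is a suspension, then every extension of $A$ by $B$ is semi-invertible and \eqref{ch} is bijective.}}
\end{equation}

\section{From extensions to homomorphisms}

Let $P$ be the universal $C^*$-algebra generated by a sequence of positive contractions. It is projective and contractible. Choose a surjection $\kappa:P\to A$, and let $J$ be its kernel. Given an extension $\psi:A\to Q(B)$, lift $\psi\kappa$ to a homomorphism $\bar\psi:P\to M(B)$, and call
$$
c_\psi=\bar\psi|_J:J\to B
$$
a \emph{classifying map} of $\psi$. The use of a universal extension in this way is not new, cf. \cite{HLT}; the two lemmas of this section give the form we need.

\begin{lem}\label{classify}
The assignment $\psi\mapsto c_\psi$ induces an isomorphism of semigroups $\Ext_h(A,B)\to[J,B]$.
\end{lem}

\begin{proof}
Two lifts of $\psi\kappa$ are joined by a path of lifts, obtained by linear interpolation on the generators. Hence $[c_\psi]$ is independent of the lift. Lifting homotopies shows that it depends only on $[\psi]$, and additivity is clear.

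Given $\varphi:J\to B$, let $X_\varphi$ be the Hilbert $B$-module $\overline{\varphi(J)B}$. The action of $J$ on $X_\varphi$ is non-degenerate and by compact operators, and it extends to $P$. A unitary $X_\varphi\oplus B\cong B$, which exists by Kasparov's stabilization theorem, turns this action into a homomorphism $P\to M(B)$ taking $J$ into $B$. We get an extension $e_\varphi$ of $A$ by $B$, unique up to unitary equivalence. The same construction over $IB$ shows that $[e_\varphi]$ depends only on $[\varphi]$.

Consider the Hilbert $IB$-module $Y=\{\xi\in IB:\xi(0)\in X_\varphi\}$. The action of $J$ on $Y$ is by compact operators, because $\varphi(xy^*)$ is the rank one operator defined by the constant functions $\varphi(x),\varphi(y)\in Y$. A unitary $Y\oplus IB\cong IB$ therefore gives a homotopy from $c_{e_\varphi}$ to $\varphi\oplus0$. When $\varphi=c_\psi$, all of $P$ acts on $Y$ through $\bar\psi$, and we get a homotopy from $e_\varphi$ to $\psi\oplus0$.
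\end{proof}

\begin{lem}\label{kk}
There is an isomorphism $KK(J,B)\to E^1(A,B)$ taking $[c_\psi]$ to $CH(\psi)$ for all $\psi$. In particular, \eqref{ch} is bijective if and only if the canonical map $[J,B]\to KK(J,B)$ is.
\end{lem}

\begin{proof}
The Connes--Higson class $\partial\in E(SA,J)$ of $0\to J\to P\to A\to0$ is invertible since $P$ is contractible, and $CH(\psi)=[c_\psi]\circ\partial$ by naturality. It remains to see that $KK(J,B)\to E(J,B)$ is bijective. By \cite{HLT}, $KK(J,B)$ consists of the homotopy classes of c.c.p. asymptotic homomorphisms $SJ\to SB$. It suffices therefore to show that $SJ$ has the lifting property, i.e. that c.c.p. maps from $SJ$ into quotients have c.c.p. lifts.

A separable projective algebra has this property. Indeed, a c.c.p. map into a quotient $D/D_0$, where we may take $D$ separable and unital, is a corner of a homomorphism into $M(D/D_0\otimes\K)$ by \cite{K1}, and the latter lifts to $M(D\otimes\K)$. The finite direct sums $P^n$ are projective \cite{L}. The identity of $SJ$ is a pointwise limit of c.c.p. maps factoring through them, namely of the maps $y\mapsto\sum_if_i\otimes e\,y(t_i)\,e$, where the $f_i$ come from a partition of unity and $e$ from an approximate unit of $J$. This finishes the proof, since the liftable c.c.p. maps form a closed set \cite{A}.
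\end{proof}

\section{From $KK$-classes to extensions}

In this section we construct algebras for which $[J,B]=KK(J,B)$ for every ideal $J$ of $P$. The strategy is that of the Kirchberg--Phillips theorem, cf. \cite{Ph,G}, with the contractibility of $P$ taking the place of an embedding into $\mathcal O_2$.

Assume that there are a homomorphism $\iota:P\to B$ and isometries $w,s_1,s_2,\dots\in M(B)$ such that
\begin{enumerate}
\item[a)] the $s_i$ have orthogonal ranges and commute with $\iota(P)$, and $\iota(P)w=0$;
\item[b)] every c.c.p. map $P\to B$ is a pointwise limit of maps $x\mapsto\sum_{i=1}^nv_i^*\iota(x)v_i$ with $v_i\in B$.
\end{enumerate}
Both conditions pass to $IB$, the second by a partition of unity. Set $H=\ell^2(B)$, let $\mathcal K=B\otimes\K$ be its algebra of compact operators, and put $\rho=\iota\otimes1:P\to\mathbb L(H)$. The sign $\equiv$ will denote equality modulo compact operators. The first lemma is a version of the Kasparov--Voiculescu theorem, cf. \cite{K1,T1}.

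\begin{lem}\label{absorb}
Let $L$ be an ideal of $P$ and $\beta:L\to\mathbb L(H)$ a homomorphism. There is a unitary $U:H\oplus H\to H$ such that
\begin{equation}\label{U}
U\bigl(\beta(x)\oplus\rho(x)\bigr)U^*\equiv\rho(x),\qquad x\in L.
\end{equation}
\end{lem}

\begin{proof}
Any c.c.p. map $\vartheta:L\to B$ is a pointwise limit of the maps $\vartheta(e\cdot e)$, with $e$ in an approximate unit of $L$. These are defined on $P$, so b) holds for $L$ too.

Let $\gamma:L\to M(B)$ be unitarily equivalent to the infinite repeat of $\beta$. By \cite{A} there are positive $\Delta_n\in B$ such that $\sum_n\Delta_n^2=1$ strictly and $\gamma(x)\equiv\sum_n\Delta_n\gamma(x)\Delta_n$ for all $x$. Take increasing finite sets $F_n$ with dense union in $L$, and positive contractions $e_n\in L$ with $\|e_nxe_n-x\|\le2^{-n}$ for $x\in F_n$. By b) there are finite columns $v_n$ over $B$ such that
$$
\|v_n^*\rho(y)v_n-\Delta_n\gamma(y)\Delta_n\|\le2^{-n},\qquad y\in e_nF_ne_n\cup\{e_n^2\}.
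$$
Place the columns $\rho(e_n)v_n$ in disjoint blocks of coordinates of $H$, leaving the first coordinate free. The estimates for $y=e_n^2$ show that this defines an adjointable operator $V_0:B\to H$ with $V_0^*V_0\le1$ modulo $B$. The remaining estimates give $V_0^*\rho(x)V_0\equiv\gamma(x)$ for all $x\in L$. After a compact perturbation, $V_0$ is a contraction. Putting $w(1-V_0^*V_0)^{1/2}$ in the first coordinate, we get an isometry $V$ with $V^*\rho(x)V\equiv\gamma(x)$. Since $\gamma$ is multiplicative, $\rho(x)V\equiv V\gamma(x)$.

Let $T:H\oplus B\to B$ be a unitary intertwining $\beta\oplus\gamma$ with $\gamma$. Then $U(\xi,\eta)=VT(\xi,V^*\eta)+(1-VV^*)\eta$ satisfies \eqref{U}.
\end{proof}

\begin{lem}\label{bij}
If \textup{a)} and \textup{b)} hold, then $[J,B]\to KK(J,B)$ is bijective for every ideal $J$ of $P$.
\end{lem}

\begin{proof}
Let $\mathcal E=\{(k+\rho(x),x):k\in\mathcal K,\ x\in P\}\subseteq\mathbb L(H)\oplus P$. Thanks to a), the formula
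$$
\mu(k+\rho(x),x)=\sum_{i,j}s_ik_{ij}s_j^*+\iota(x)
$$
defines a homomorphism $\mu:\mathcal E\to B$. Its restriction to $\mathcal K$ is a homotopy inverse of the corner embedding, and we use it to identify $[J,\mathcal K]$ with $[J,B]$.

We describe $KK(J,B)$ by homotopy classes of Cuntz pairs, i.e. of pairs of homomorphisms $\alpha,\beta:J\to\mathbb L(H)$ with $\alpha\equiv\beta$, cf. \cite[Section 4.1]{JT}. If $U$ satisfies \eqref{U} for $\beta$, it also does so for $\alpha$. Define $\alpha_U:J\to B$ by
$$
\alpha_U(x)=\mu\bigl(U(\alpha(x)\oplus\rho(x))U^*,\,x\bigr),
$$
and define $\beta_U$ likewise. Before $\mu$ is applied, these are two homomorphisms into $\mathcal E$ which agree modulo $\mathcal K$ and represent the class of $(\alpha,\beta)$. Consequently
\begin{equation}\label{diff}
[\alpha_U]-[\beta_U]=[\alpha,\beta]\quad\text{in }KK(J,B).
\end{equation}
For a pair $(\varphi,0)$, where $\varphi:J\to\mathcal K$, the map $\varphi_U$ is the orthogonal sum of $\mu(U(\varphi\oplus0)U^*,0)$ and $0_U$. Hence
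\begin{equation}\label{sum}
[\varphi_U]=[\varphi]+[0_U]\quad\text{in }[J,B].
\end{equation}

We claim that $[J,B]$ is a group. By Lemma \ref{classify}, each class contains a map $\varphi:J\to\mathcal K$ which extends to a homomorphism $\bar\varphi:P\to\mathbb L(H)$. Choose $U$ by applying Lemma \ref{absorb} to $\bar\varphi$, with $L=P$. Then $\varphi_U$ extends to the contractible algebra $P$, and so $[\varphi]+[0_U]=0$ by \eqref{sum}. This proves the claim. Surjectivity now follows from \eqref{diff}.

Suppose that $\varphi^0,\varphi^1:J\to\mathcal K$ have the same $KK$-class. There is a Cuntz pair $(\alpha,\beta)$ over $IB$ with endpoints $(\varphi^i,0)$. Choose $U$ for $\beta$ over $IB$, and let $U_0,U_1$ be its endpoints. The homotopies $\alpha_U$ and $\beta_U$ show that $[\varphi^0_{U_0}]=[\varphi^1_{U_1}]$ and $[0_{U_0}]=[0_{U_1}]$. By \eqref{sum} and the claim, $[\varphi^0]=[\varphi^1]$.
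\end{proof}

To produce algebras satisfying a) and b) we iterate Pimsner's Toeplitz construction. Kumjian \cite{Ku} used it in a similar way to obtain simple algebras in a given $KK$-class.

\begin{lem}\label{envelope}
Every separable $C^*$-algebra $C$ embeds, by a $KK$-equivalence, in a separable, stable, simple and purely infinite $C^*$-algebra $B'$ which satisfies \textup{a)} and \textup{b)}.
\end{lem}

\begin{proof}
Set $B_1=(C\oplus P)\otimes\K\otimes\mathcal O_\infty$. The embedding $c\mapsto(c,0)\otimes e_{11}\otimes1$ is a $KK$-equivalence. The map $\iota(x)=(0,x)\otimes e_{11}\otimes1$ has a c.c.p. left inverse. It satisfies a), with the generators of $\mathcal O_\infty$ as the $s_i$ and the unilateral shift as $w$.

Given $B_n$, choose a pointwise dense sequence $(\vartheta_i)$ of c.c.p. maps $B_n\to B_n$. Let $X_n$ be the direct sum of the identity correspondence $B_n$ and the Stinespring correspondences $B_n\otimes_{\vartheta_i}B_n$, and let $B_{n+1}$ be the Toeplitz algebra of $X_n$. The inclusion $B_n\subseteq B_{n+1}$ is non-degenerate, and it is a $KK$-equivalence by \cite[Theorem 4.4]{Pi}. Compression to the degree zero part of the Fock module is a conditional expectation onto $B_n$. The creation operators satisfy $T_\xi^*xT_\xi=\langle\xi,x\xi\rangle$ for $x\in B_n$. Taking $\xi=e\otimes e$, with $e$ in an approximate unit, we see that every c.c.p. map $B_n\to B_n$ is a pointwise limit of maps $x\mapsto v^*xv$ with $v\in B_{n+1}$, $\|v\|\le1$.

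Let $B'=\varinjlim B_n$. Since $B_1\subseteq B'$ is non-degenerate, $B'$ is stable and inherits a). The conditional expectations $E_n:B'\to B_n$ converge pointwise to the identity. Hence the Milnor $\varprojlim^1$-sequence for $KK(B',-)$ is exact, cf. \cite[Section 2.4]{MN}, and $B_1\subseteq B'$ is a $KK$-equivalence.

A c.c.p. map $\vartheta:B'\to B'$ is approximated on finite sets by the maps $E_n\vartheta|_{B_n}$, and hence by maps $x\mapsto v^*xv$. Apply this to $x\mapsto\omega(x)b$, where $\omega$ is a state and $b$ a positive contraction. It follows that $b\in\overline{\{v^*av:v\in B'\}}$ for every non-zero positive $a$, so $B'$ is simple and purely infinite. Finally, every c.c.p. map $P\to B'$ extends along $\iota$ to a c.c.p. map $B'\to B'$, because $\iota$ has a c.c.p. left inverse on $B'$. This gives b).
\end{proof}

Lemmas \ref{kk}, \ref{bij} and \ref{envelope} combine to give the first main result.

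\begin{thm}\label{positive}
Every separable stable $C^*$-algebra $B$ embeds, by a $KK$-equivalence, in a separable, stable, simple and purely infinite $C^*$-algebra $B'$ such that
$$
CH:\Ext_h(A,B')\to E^1(A,B')\cong E^1(A,B)
$$
is an isomorphism for every separable $C^*$-algebra $A$. In particular, $[[SA,B']]_\tau\to[[SA,B']]$ is an isomorphism for every separable $A$.
\end{thm}

This should be compared with the formula $E(A,B)=[SA,Q(B)\otimes\K]$ of \cite{MT2}, in which the new coefficient algebra is not separable.

\section{From extensions to discrete asymptotic homomorphisms}

Put $B_\infty=\ell^\infty(\N,B)/c_0(\N,B)$. A \emph{discrete asymptotic homomorphism} from $C$ to $B$ is a homomorphism $\varphi:C\to B_\infty$, and we write $(\varphi_k)$ for a lift of it. A homotopy is a homomorphism $C\to(IB)_\infty$, and $[[C,B]]_\N$ is the semigroup of homotopy classes, cf. \cite{T2}. We shall realize $[[C,B]]_\N$ as a retract of a semigroup of extensions when $B$ is exact. The construction refines the use of Kazhdan projections in \cite{W} and \cite{MT5}.

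The group $\Gamma=\Z^3\rtimes SL_3(\Z)$ has property (T) \cite{BHV}. Let $\Sigma$ be a finite symmetric generating set, and put $h=|\Sigma|^{-1}\sum_{g\in\Sigma}g\in C^*(\Gamma)$. There is a $\delta\in(0,1)$ such that the spectrum of $h$ lies in $[-1,1-\delta]\cup\{1\}$. Fix $r$ with $\sqrt{1-\delta}<r<1$, and set
$$
f(t)=\max\Bigl\{0,\frac{t-r}{1-r}\Bigr\}.
$$
Then $p=f(h)$ is the Kazhdan projection; in any representation it is the projection onto the invariant vectors. For a tuple $b=(b_g)_{g\in\Sigma}$ of contractions in a $C^*$-algebra and a unitary representation $\rho$ of $\Gamma$, put
$$
m(b,\rho)=\re\frac1{|\Sigma|}\sum_{g\in\Sigma}b_g\otimes\rho(g).
$$

\begin{lem}\label{exact}
Let $B$ be exact, not necessarily stable, and let $b$ be a tuple of contractions in $M(B)$. Let $\rho_k$ be irreducible representations of $\Gamma$ of finite dimensions $d_k\to\infty$. Then
$$
\lim_{k\to\infty}\|f(m(b,\rho_k))(e\otimes1)\|=0,\qquad e\in B.
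$$
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{matrix}
\|m(a,\rho)\|^2\le1-\delta+\delta n/d
\end{equation}
when $a$ is a tuple of contractions in $M_n$ and $\rho$ is irreducible of dimension $d$. View a unit vector of $\mathbb C^n\otimes\mathbb C^d$ as a matrix $T=v|T|$ with Hilbert--Schmidt norm $1$, and put $u=\bar\rho$. Then
$$
\langle(a_g\otimes\rho(g))T,T\rangle=\Tr\bigl(|T|\,v^*a_gv\,|T|\,u_g^*\bigr).
$$
The form $[x,y]=\Tr(|T|x|T|y^*)$ is positive semidefinite, and $[x,x]\le1$ for contractions $x$. By the Cauchy--Schwarz inequality, $|\langle m(a,\rho)T,T\rangle|^2$ is at most the average over $\Sigma$ of $[u_g,u_g]=\langle u_g|T|u_g^*,|T|\rangle$. The invariant vectors for conjugation by $u$ are the scalars, so this average is at most $1-\delta+\delta\Tr(|T|)^2/d$. As $|T|$ has rank at most $n$, \eqref{matrix} follows.

Let $D=\prod_kM_{d_k}$, $D_0=\bigoplus_kM_{d_k}$ and $\rho=(\rho_k)$. The norm of $m(b,\rho)$ in $M(B)\otimes D/D_0$ is the supremum of the norms obtained by compressing $b$ to finite-dimensional subspaces in a faithful representation of $M(B)$. By \eqref{matrix} it is at most $\sqrt{1-\delta}<r$. Thus $f(m(b,\rho))(e\otimes1)\in B\otimes D$ vanishes in $B\otimes D/D_0$. Since $B$ is exact, it lies in $B\otimes D_0$.
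\end{proof}

Say that an irreducible finite-dimensional representation of $\Gamma$ has \emph{level} $k\geq1$ when the characters of $\Z^3$ occurring in it have order $2^k$. The group $SL_3(\Z)$ permutes these characters transitively, so the dimension is at least $2^k$. The permutation representation on $(\Z/2^k)^3$ contains a representation $\pi_k$ of level $k$. From now on $d_k=\dim\pi_k$, and $D$, $D_0$ are formed with these numbers. Following Wassermann \cite{W}, let $W$ be the image of $C^*(\Gamma)$ in $D/D_0$ under $\pi=(\pi_k)$. We write $\dot g\in W$ for the image of $g$.

A discrete asymptotic homomorphism $\varphi:C\to B_\infty$ gives an extension
$$
\omega(\varphi):W\omax C\to Q(B\otimes\K),\qquad \dot g\otimes c\mapsto\bigoplus_k\varphi_k(c)\otimes\pi_k(g),
$$
where the $M_{d_k}$ are placed along the diagonal of $\K$.

To go in the other direction, let $\mathcal N$ be the set of those $x\in M(B)\otimes D$ whose components satisfy
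$$
x_k\in B\otimes M_{d_k}\ \text{ for all }k,\qquad\lim_{k\to\infty}\|x_k(e\otimes1)\|=0\ \text{ for all }e\in B.
$$
This is a closed two-sided ideal. An approximate unit of $B$ shows that $\mathcal N\cap(B\otimes D)=B\otimes D_0$. Hence the image of $\mathcal N$ in $\mathcal Q=(M(B)\otimes D)/(B\otimes D)$ is
\begin{equation}\label{N}
\mathcal N/(B\otimes D_0)\subseteq\prod_k(B\otimes M_{d_k})\Big/\bigoplus_k(B\otimes M_{d_k})\subseteq(B\otimes\K)_\infty.
\end{equation}
The algebras $Q(B)$ and $D$ have commuting images in $\mathcal Q$. An extension $\psi:W\omax C\to Q(B)$ therefore defines a homomorphism $\tilde\psi:W\omax D\omax C\to\mathcal Q$. Let $h_W,p_W\in W\omax D$ be the images of $h,p$ under the representation $g\mapsto\dot g\otimes\bar\pi(g)$, and define a homomorphism $\theta(\psi):C\to\mathcal Q$ by
$$
\theta(\psi)(c)=\tilde\psi(p_W\otimes c).
$$

\begin{lem}\label{theta}
If $B$ is exact, $\theta(\psi)$ takes values in $\mathcal N/(B\otimes D_0)$.
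\end{lem}

\begin{proof}
Let $c\in C$ be a positive contraction, and lift $\psi(\dot g\otimes c)$, $g\in\Sigma$, to contractions $b_g\in M(B)$. Then $m(b,\bar\pi)$ lifts $\tilde\psi(h_W\otimes c)$. Since $f(h_W\otimes c)=p_W\otimes f(c)$,
\begin{equation}\label{lift}
x=f(m(b,\bar\pi))\quad\text{is a lift of}\quad\theta(\psi)(f(c)).
\end{equation}
For $j\ne k$ the representation $\pi_j\otimes\bar\pi_k$ has no invariant vectors. Hence the image of $h_W$ in $W\otimes M_{d_k}$ has spectrum in $[-1,1-\delta]$, and so $x_k$ vanishes in $Q(B)\otimes M_{d_k}$. Together with Lemma \ref{exact}, this shows that $x\in\mathcal N$.

It remains to note that the elements $f(c)$ are dense among the positive contractions of $C$. Indeed, a positive contraction $c'$ is the limit of $f(c)$ for $c=\min\{nc',r+(1-r)c'\}$ as $n\to\infty$.
\end{proof}

In view of \eqref{N}, $\theta(\psi)$ is a discrete asymptotic homomorphism from $C$ to $B\otimes\K\cong B$.

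\begin{thm}\label{retract}
Let $B$ be exact. The constructions above induce additive maps
$$
[[C,B]]_\N\xrightarrow{\ \omega\ }\Ext_h(W\omax C,B)\xrightarrow{\ \theta\ }[[C,B]]_\N
$$
whose composition is the identity. Moreover, $\theta(\psi\circ(1\otimes\alpha))=\theta(\psi)\circ\alpha$ for every homomorphism $\alpha:C'\to C$, and $\theta(S\psi)=S\theta(\psi)$.
\end{thm}

\begin{proof}
The algebra $IB$ is exact, and both constructions commute with evaluations and with direct sums. So they induce additive maps on homotopy classes. Naturality in $C$ is immediate from the definition. If $x\in\mathcal N$ lifts $\theta(\psi)(c)$ and $y\in C_0(\mathbb R)$, then $y\otimes x$ lies in the ideal $\mathcal N$ formed with $SB$, and it lifts $\theta(S\psi)(y\otimes c)$. This gives the last formula.

Let $\psi=\omega(\varphi)$, and represent $\varphi(c)$, for a positive contraction $c$, by positive contractions $c_j\in B$. In \eqref{lift} we can take $b_g=\bigoplus_jc_j\otimes\pi_j(g)$. Then
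$$
x_k=\bigoplus_jf\bigl(c_j\otimes(\pi_j\otimes\bar\pi_k)(h)\bigr)=f(c_k)\otimes e_k,
$$
where $e_k=(\pi_k\otimes\bar\pi_k)(p)$ has rank one by Schur's lemma. By density of the elements $f(c)$, we get $\theta(\psi)=(\varphi_k\otimes e_k)$. This is homotopic to $\varphi$.
\end{proof}

\section{The kernel and the cokernel of the Connes--Higson map}

Call $B$ \emph{asymptotically contractible} when $[\id_B]=0$ in $[[B,B]]$. The first lemma is a familiar fact of shape theory, cf. \cite{D}.

\begin{lem}\label{shape}
If the constant sequence $\id_B$ is zero in $[[B,B]]_\N$, then $B$ is asymptotically contractible. In particular, $\id_{SB}\neq0$ in $[[SB,SB]]_\N$ when $E(B,B)\ne0$.
\end{lem}

\begin{proof}
Lift a null-homotopy to an equicontinuous sequence of maps $H_n:B\to CB$, and write $H_n^s(b)=H_n(b)(s)$. We may assume that $H_n(0)=0$ and $H_n^1=\id_B$. For $\tau\in[0,1]$ set
$$
\Phi_{n+\tau}(b)(s)=H_{n+1}^{\max\{s,1-2\tau\}}\bigl(H_n^{\max\{s,2\tau-1\}}(b)\bigr).
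$$
This is continuous in $n+\tau$ and $s$, vanishes at $s=0$, and equals $b$ at $s=1$. As in the definition of the composition product \cite{CH}, we can pass to a subsequence of $(H_n)$ so that $\Phi$ is an asymptotic homomorphism on a dense $\sigma$-compact $*$-subalgebra. It then determines an asymptotic null-homotopy of $\id_B$. The last statement follows because $E(B,B)=[[SB,SB]]$.
\end{proof}

The next lemma will supply the kernel of $CH$.

\begin{lem}\label{cover}
For every separable $C^*$-algebra $X$ there are a separable $C^*$-algebra $C_X$ and a surjection $\eta:C_X\to X$ with $[\eta]=0$ in $E(C_X,X)$, such that a discrete asymptotic homomorphism $\varphi$ from $X$ to $B$ is null-homotopic whenever $\varphi\circ\eta$ is.
\end{lem}

\begin{proof}
Regard $SX$ as the kernel of the evaluation at $1$ on $CX$, and set
$$
C_X=\begin{pmatrix}CX&SX\\SX&(SX)^+\end{pmatrix}\subseteq M_2\bigl((CX)^+\bigr).
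$$
Let $\eta$ be the evaluation at $1$ of the upper left entry. The scalar part of the lower right entry is a character of $C_X$, split by the projection $e_{22}$. The kernel of this character has $CX$ as a full corner, so it is zero in $E$-theory. Hence $e_{22}:\mathbb C\to C_X$ is an $E$-equivalence. As $\eta(e_{22})=0$, we get $[\eta]=0$.

A null-homotopy of $\varphi\circ\eta$ is a homomorphism $C_X\to(CB)_\infty$. The target has no non-zero projections, and $e_{22}$ generates $\ker\eta$ as an ideal. So the null-homotopy factors through $\eta$.
\end{proof}

For the cokernel we need an algebra with no non-zero discrete asymptotic homomorphisms into $B$. The following lemma is a variant of the recent negative solution of Kirchberg's embedding problem \cite{O}, and we claim no originality for the group or for the idea. A proof is included because our embeddings need not be unital. Let
$$
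G=\Z[\tfrac12]^3\rtimes\bigl(SL_3(\Z)\times\Z\bigr)\supseteq\Gamma,
$$
where the generator $t$ of the last factor acts by multiplication by $2$.

\begin{lem}\label{kep}
If $B$ is exact, there is no injective homomorphism $C^*(G)\to B_\infty$.
\end{lem}

\begin{proof}
Conjugation by $t$ is an isomorphism $\alpha$ of $\Gamma$ onto the subgroup $\Gamma_1=2\Z^3\rtimes SL_3(\Z)$ of index $8$. For a representation $\rho$ of $\Gamma$, put $\rho'=\Ind_{\Gamma_1}^\Gamma(\rho\circ\alpha^{-1})$. If a character $\chi$ of $\Z^3$ occurs in $\rho'$, then $\chi^2$ occurs in $\rho$. Hence, if $\rho$ has level $k$, all irreducible components of $\rho'$ have level $k+1$.

Suppose that $u:C^*(G)\to B_\infty$ is injective. We replace $B$ by its unitization. Represent $(u(g))_{g\in\Sigma}$ by tuples $b^{(n)}$ of contractions in $B$. Say that a finite-dimensional representation $\rho$ \emph{occurs at $n$} when $\|f(m(b^{(n)},\rho))\|\ge1/2$. This happens if and only if one of its irreducible components occurs at $n$. By Lemma \ref{exact}, only finitely many levels occur at a given $n$.

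A sequence $\rho=(\rho_n)_{n\in N}$ of finite-dimensional representations, indexed by an infinite set $N\subseteq\N$, gives a representation $u\otimes\rho$ of $\Gamma$ in a corner of
$$
\mathcal R=\prod_{n\in N}(B\otimes M_{\dim\rho_n})\Big/\bigoplus_{n\in N}(B\otimes M_{\dim\rho_n}).
$$
Its Kazhdan projection is represented by $(f(m(b^{(n)},\rho_n)))_n$. So this projection is non-zero exactly when $\rho_n$ occurs at $n$ for infinitely many $n$.

Since $u$ is injective on $C^*(\Gamma)$, this is the case for the constant sequence $\pi_1$. Let $N$ be the infinite set of those $n$ at which $\pi_1$ occurs. For $n\in N$, let $\rho_n$ be of the highest level occurring at $n$. In a faithful representation of $\mathcal R$ there is a non-zero vector $\xi$ which is invariant under $u\otimes\rho$. The non-zero vector $(u(t)\otimes1)\xi$ is then invariant under the representation $u\otimes(\rho\circ\alpha^{-1})$ of $\Gamma_1$. Inducing this representation to $\Gamma$ gives $u\otimes\rho'$, in $M_8(\mathcal R)$, which therefore has a non-zero invariant vector. So $\rho_n'$ occurs at $n$ for some $n\in N$, contrary to the choice of $\rho_n$.
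\end{proof}

\begin{thm}\label{negative}
Let $B$ be separable, stable and exact.
\begin{enumerate}
\item[1)] If $E(B,B)\neq0$, there is a separable $A$ such that $CH$ vanishes on continuum many pairwise non-homotopic semi-invertible extensions of $A$ by $B$, and such that the subgroup of $E^1(A,B)$ generated by the image of $CH$ has index continuum.
\item[2)] $CH$ is surjective for every separable $A$ if and only if $E(B,B)=0$.
\item[3)] If $CH$ is injective for every separable $A$, then $B$ is asymptotically contractible, and both sides of \eqref{ch} vanish for every $A$.
\end{enumerate}
\end{thm}

\begin{proof}
1): For a discrete asymptotic homomorphism $\varphi$ and a set $T\subseteq\N$, let $\varphi^T$ be obtained by replacing $\varphi_k$ with $0$ for $k\notin T$. If $\varphi^T$ and $\varphi^{T'}$ are homotopic and $T\triangle T'$ is infinite, then a subsequence of $\varphi$ is null-homotopic.

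We begin with the kernel. Put $X=S^2B$. By Bott periodicity there are a homomorphism $b:SB\to S^3B$ and an asymptotic homomorphism $\beta:X\to B$ such that $S\beta\circ b$ is homotopic to $\id_{SB}$. Restrict $\beta$ to integer values of the parameter. By Lemma \ref{shape}, no subsequence of $\beta$ is null-homotopic. By Lemma \ref{cover} the same holds for $\beta\circ\eta$. Theorem \ref{retract} now shows that the extensions
$$
\omega(\beta^T\circ\eta)=\omega(\beta^T)\circ(1\otimes\eta)
$$
of $W\omax C_X$ by $B$ are non-homotopic for sets $T$ with infinite symmetric difference. They are semi-invertible by \eqref{susp}, being pull-backs of extensions of the suspension $W\omax X$. Their images under $CH$ vanish because $[1\otimes\eta]=0$.

We turn to the cokernel. By Lemma \ref{envelope}, $C^*(G)\otimes B^+$ embeds by a $KK$-equivalence in a separable simple algebra $C$. Lemma \ref{kep} implies that every homomorphism $C\to B_\infty$ is zero. Thus $\theta(\psi)=0$ for every extension $\psi$ of $W\omax C$ by $B$. Let $j:B\to C$ be the map $b\mapsto1\otimes b$. Since $C^*(G)$ has a character and the unitization splits, there is a $z\in E(C,B)$ with $z\circ[j]=[\id_B]$. Set
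$$
x_T=CH\bigl(\omega(\id_B^T)\bigr)\circ(1\otimes z)\in E^1(W\omax C,B).
$$
Suppose that $x_T-x_{T'}=CH(\psi)-CH(\psi')$. Composing with $1\otimes j$, we see that the extensions
$$
\omega(\id_B^T)\oplus\psi'\circ(1\otimes j)\qquad\text{and}\qquad\omega(\id_B^{T'})\oplus\psi\circ(1\otimes j)
$$
have the same image under $CH$. So do their suspensions, which are then homotopic by \eqref{susp}. Applying Theorem \ref{retract} over $SB$, we find that $\id_{SB}^T$ and $\id_{SB}^{T'}$ are homotopic. By Lemma \ref{shape}, $T\triangle T'$ is finite.

The algebra $A=W\omax(C_X\oplus C)$ has both properties, since each of its two summands is a retract of it.

2): This follows from 1), because $E^1(A,B)=0$ for all $A$ when $E(B,B)=0$.

3): Apply Lemma \ref{cover} to $X=B$. The extension $\omega(\id_B)\circ(1\otimes\eta)$ lies in the kernel of $CH$, so it is null-homotopic. By Theorem \ref{retract} and Lemmas \ref{cover} and \ref{shape}, $B$ is asymptotically contractible. Then $E^1(A,B)=0$ for all $A$, and $\Ext_h(A,B)=0$ by injectivity.
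\end{proof}

Extensions with the same class in $\Ext^{-1/2}(A,B)$ are homotopic \cite{MT3}. Part 1) therefore shows that $CH:\Ext^{-1/2}(A,B)\to E^1(A,B)$ can be neither injective nor surjective, for every exact $B$ with $K_*(B)\ne0$. Part 3) applies for instance to $\mathcal O_2\otimes\K$, which is not asymptotically contractible because it contains non-zero projections. By Theorem \ref{positive}, the exactness of $B$ cannot be omitted from 1), 2) or 3).

Nor does it help to assume that $A$ is exact and simple. The next example is built from projective representations, which were used in \cite{ISW} to obstruct lifting properties. The group $\Lambda=PSp_4(\Z)$ is exact \cite{GHW}, and $C_r^*(\Lambda)$ is simple \cite{BCH}.

\begin{thm}\label{reduced}
There is a separable stable exact $B$ such that $E^1(C_r^*(\Lambda),B)=0$, while some extension of $C_r^*(\Lambda)$ by $B$ is not invertible up to homotopy.
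\end{thm}

\begin{proof}
The inverse image $\tilde\Lambda$ of $\Lambda$ in the universal cover of $PSp_4(\mathbb R)$ has property (T) \cite[Section 1.7]{BHV}, and the kernel $Z$ of $\tilde\Lambda\to\Lambda$ is infinite and central. In this proof $\Sigma$, $h$ and $f$ refer to $\tilde\Lambda$. Choose non-trivial characters $\chi_k$ of $Z$ with $\chi_k\to1$, and set $u_k=\Ind_Z^{\tilde\Lambda}\chi_k$ and $B_k=C^*(u_k(\tilde\Lambda))$. Each $B_k$ has a tracial state, and it is exact, being a quotient of $C_r^*(\tilde\Lambda)$.

The representation $u=(u_k)$ in $\prod B_k/\bigoplus B_k$ factors through $\Lambda$. Let $\lambda$ be the regular representation of $\Lambda$. Since $u_k\otimes\lambda$ is a multiple of $u_k$, the exactness of $\Lambda$ and Fell's absorption principle give
$$
\|u(x)\|=\limsup_k\|(u_k\otimes\lambda)(x)\|=\|(u\otimes\lambda)(x)\|=\|\lambda(x)\|,\qquad x\in\mathbb C[\tilde\Lambda].
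$$
Put $B^k=B_k\otimes\mathcal O_2\otimes\K$ and $B=\bigoplus_kB^k$. Then $B$ is zero in $E$-theory, and $g\mapsto(u_k(g)\otimes1\otimes e_{11})_k$ defines an extension $\psi$ of $C_r^*(\Lambda)$ by $B$.

Suppose that $\Psi$ is a homotopy from $0$ to $\psi\oplus\psi'$. Lift $\Psi(\lambda(g))$, $g\in\Sigma$, to contractions $(b_{g,k})_k\in M(IB)=\prod_kM(IB^k)$. Let $v_k(g)=u_k(g^{-1})\in B_k^{\rm op}$, and set
$$
m_k=\re\frac1{|\Sigma|}\sum_{g\in\Sigma}b_{g,k}\otimes v_k(g)\in M(IB^k)\omax B_k^{\rm op}.
$$
Modulo null sequences, $(m_k)$ is the image of $h$ under a representation of $\tilde\Lambda$. Hence $\|f(m_k)^2-f(m_k)\|\to0$. For fixed $k$, the image of $m_k$ in $Q(IB^k)\omax B_k^{\rm op}$ is the image of $h$ under a representation in which $Z$ acts by $\bar\chi_k\ne1$. Hence $f(m_k)\in I(B^k\omax B_k^{\rm op})$, and $s\mapsto\|f(m_k)(s)\|$ is continuous. For large $k$ this function avoids the value $1/2$, and it vanishes at $s=0$.

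At $s=1$, a compression of $m_k$ is within $o(1)$ of $(u_k\otimes v_k)(h)\in B_k\omax B_k^{\rm op}$. This element has $1$ in its spectrum, since it fixes the trace vector in $L^2(B_k)$. So $\|f(m_k)(1)\|\to1$, a contradiction.
\end{proof}

\section{Relation to semi-invertibility}

We now fix $A$ and let $B$ vary. The following lemma rests on the folding construction of \cite{MT2}, and is close in spirit to the pairing of $\Ext^{-1/2}$ with $KK$-theory in \cite{MT3}.

\begin{lem}\label{fold}
Let $\varepsilon:B_1\to B$ be a surjective homomorphism between separable stable $C^*$-algebras which is a $KK$-equivalence. If $\psi:A\to Q(B)$ is semi-invertible, then $c_\psi$ is homotopic to $\varepsilon\circ g$ for some homomorphism $g:J\to B_1$.
\end{lem}

\begin{proof}
Let $\psi\oplus\psi'$ be asymptotically split. Let $\mathcal A\subseteq M_2(M(B))\oplus A$ be the middle algebra of this extension, with quotient map $\pr:\mathcal A\to A$. Then $\pr$ has an asymptotic section $\sigma$. The extension $\chi=\psi\circ\pr$ of $\mathcal A$ is semi-split, since the upper left entry is a c.c.p. lift.

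Map a copy $P'$ of $P$ onto the middle algebra of $\chi$. This gives a surjection $\kappa':P'\to\mathcal A$, with kernel $J'$, and a lift $\bar c:P'\to M(B)$ of $\chi\kappa'$. The classifying map $c=\bar c|_{J'}$ of $\chi$ is surjective, and we also write $\bar c$ for its extension to $M(J')$.

By \cite{K2}, the semi-split extensions modulo the split ones form the group $KK^1(\mathcal A,B)$. So, up to unitary equivalence and addition of split extensions, $\chi$ is the image under $\varepsilon$ of an extension $\chi_1$ by $B_1$. A split extension has $0$ as a classifying map. Therefore $c$ is homotopic to $\varepsilon\circ c_{\chi_1}$, and it suffices to find a homomorphism $g':J\to J'$ such that $c\circ g'$ is a classifying map of $\psi$.

The section $\sigma$ defines a homomorphism from $A$ to the quotient of $\{y\in C_b([0,\infty),\mathcal A):\pr\circ y\text{ is constant}\}$ by $C_0([0,\infty),\ker\pr)$. Using the projectivity of $P$ twice, we obtain a pointwise continuous path of homomorphisms $\gamma_t:P\to P'$ such that
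$$
\pr\circ\kappa'\circ\gamma_t=\kappa,\qquad\lim_{t\to\infty}\|\kappa'\gamma_t(x)\|=0\quad(x\in J).
$$
In particular, each $\bar c\gamma_t$ lifts $\psi\kappa$. Choose $t_j\to\infty$ so slowly that the maps $g_j=\gamma_{t_j}$ satisfy $\|g_{j+1}(x)-g_j(x)\|\to0$ for all $x\in P$.

Take a dense sequence in $P$ containing a dense sequence of $J$. Choose a quasi-central approximate unit $(u_j)_{j\geq0}$ of $J'$ with $u_{j+1}u_j=u_j$, and put $\Delta_j=(u_j-u_{j-1})^{1/2}$, where $u_{-1}=0$. We can arrange that, for the first $j$ terms $x$ of the dense sequence and all $i\le j$,
\begin{gather*}
\|[\Delta_j,g_i(x)]\|\le2^{-j},\qquad\|\Delta_jg_j(x)\|\le\|\kappa'g_j(x)\|+2^{-j},\\
\|c(\Delta_j)\,\bar c(g_j(x)-g_0(x))\|\le2^{-j}.
\end{gather*}
Define a c.c.p. map $F:P\to M(J')$ by $F(x)=\sum_j\Delta_jg_j(x)\Delta_j$. Note that $\Delta_i\Delta_j=0$ for $|i-j|\ge2$, and that a sum $\sum_j\Delta_jm_j\Delta_{j+k}$ lies in $J'$ when its terms tend to zero in norm. The first estimate and the choice of the $t_j$ therefore show that $F$ is multiplicative modulo $J'$. The second shows that $F(J)\subseteq J'$. The first and the third show that, modulo $B$,
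$$
\bar cF(x)\equiv\sum_jc(\Delta_j)\,\bar cg_0(x)\,c(\Delta_j)\equiv\bar cg_0(x).
$$
Lift the homomorphism $P\to Q(J')$ defined by $F$ to a homomorphism $F':P\to M(J')$. Then $F'(J)\subseteq J'$ and $\bar cF'$ lifts $\psi\kappa$, so $g'=F'|_J$ is as required.
\end{proof}

Recall from \cite{Cu} that there is a surjective $KK$-equivalence $\varepsilon:qJ\to J$, and that $\varphi\mapsto[\varphi]\circ[\varepsilon]^{-1}$ is a bijection $[qJ,B]\to KK(J,B)$. Let $\Ext(A,B)$ be the semigroup from \cite{MT3} of extensions modulo unitary equivalence and asymptotically split extensions.

\begin{thm}\label{criterion}
Let $A$ be separable, and let $B$ range over the separable stable $C^*$-algebras.
\begin{enumerate}
\item[1)] $CH:\Ext_h(A,B)\to E^1(A,B)$ is an isomorphism for all $B$ if and only if there is a homomorphism $g:J\to qJ\otimes\K$ such that $(\varepsilon\otimes\id_\K)\circ g$ is homotopic to the corner embedding $J\to J\otimes\K$.
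\item[2)] This holds if every extension of $A$ by $J\otimes\K$ is homotopic to a semi-invertible one.
\item[3)] $CH:\Ext(A,B)\to E^1(A,B)$ is an isomorphism for all $B$ if and only if $\Ext(A,B)$ is a group for all $B$, i.e. if and only if all extensions of $A$ are semi-invertible.
\end{enumerate}
\end{thm}

\begin{proof}
1): We use Lemma \ref{kk}. If $[J,B]=KK(J,B)$ for all $B$, take for $g$ a representative of $[\varepsilon]^{-1}$. Conversely, if $g$ exists, then $[g]=[\varepsilon]^{-1}$ in $KK$-theory. The map $\varphi\mapsto(\varphi\otimes\id_\K)\circ g$, from $[qJ,B]=KK(J,B)$ to $[J,B]$, is then a two-sided inverse of the canonical map.

2): By Lemma \ref{classify} and the hypothesis, the corner embedding is homotopic to the classifying map of a semi-invertible extension. Now apply Lemma \ref{fold} to $\varepsilon\otimes\id_\K$.

3): Necessity is clear. Conversely, suppose that all extensions of $A$ are semi-invertible. By \cite{MT3}, two semi-invertible extensions have the same class in $\Ext(A,B)$ if and only if they are joined by a semi-invertible homotopy. Hence $\Ext(A,B)=\Ext_h(A,B)$, and 2) applies.
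\end{proof}

Thus, for the semigroup $\Ext(A,-)$, a lack of inverses is the only obstruction to agreement with $E$-theory. The theorem applies in particular to all the group $C^*$-algebras and amalgamated free products whose extensions are shown to be semi-invertible in \cite{MT6}.

We have not been able to decide whether 3) remains true with $\Ext_h$ in place of $\Ext$, that is, whether \eqref{ch} is bijective for all $B$ as soon as $\Ext_h(A,B)$ is a group for all $B$. The corresponding statement for a single $B$ is false. For $B=S\K$, Lemma \ref{classify} shows that $\Ext_h(A,B)$ is a group for every $A$, and yet Theorem \ref{negative} applies.

\begin{thebibliography}{BHV}

\bibitem[A]{A} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977).

\bibitem[BCH]{BCH} M. Bekka, M. Cowling and P. de la Harpe, \emph{Some groups whose reduced $C^*$-algebra is simple}, Publ. Math. IH\'ES 80 (1994).

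\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[CH]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris 311 (1990).

\bibitem[Cu]{Cu} J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory 1 (1987).

\bibitem[D]{D} M. Dadarlat, \emph{Shape theory and asymptotic morphisms for $C^*$-algebras}, Duke Math. J. 73 (1994).

\bibitem[DL]{DL} M. Dadarlat and T. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. 126 (1994).

\bibitem[G]{G} J. Gabe, \emph{Classification of $\mathcal O_\infty$-stable $C^*$-algebras}, Mem. Amer. Math. Soc. 293 (2024).

\bibitem[GHW]{GHW} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES 101 (2005).

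\bibitem[HLT]{HLT} T. G. Houghton-Larsen and K. Thomsen, \emph{Universal extensions of $C^*$-algebras and asymptotic homomorphisms}, $K$-Theory 16 (1999).

\bibitem[ISW]{ISW} A. Ioana, P. Spaas and M. Wiersma, \emph{Cohomological obstructions to lifting properties for full $C^*$-algebras of property (T) groups}, Geom. Funct. Anal. 30 (2020).

\bibitem[JT]{JT} K. K. Jensen and K. Thomsen, \emph{Elements of $KK$-Theory}, Birkh\"auser, 1991.

\bibitem[K1]{K1} G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980).

\bibitem[K2]{K2} G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).

\bibitem[Ku]{Ku} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. 217 (2004).

\bibitem[L]{L} T. Loring, \emph{Lifting Solutions to Perturbing Problems in $C^*$-Algebras}, Fields Institute Monographs 8, 1997.

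\bibitem[MT1]{MT1} V. Manuilov and K. Thomsen, \emph{The Connes--Higson construction is an isomorphism}, J. Funct. Anal. 213 (2004).

\bibitem[MT2]{MT2} V. Manuilov and K. Thomsen, \emph{$E$-theory is a special case of $KK$-theory}, Proc. London Math. Soc. 88 (2004).

\bibitem[MT3]{MT3} V. Manuilov and K. Thomsen, \emph{Semi-invertible extensions and asymptotic homomorphisms}, $K$-Theory 32 (2004).

\bibitem[MT4]{MT4} V. Manuilov and K. Thomsen, \emph{Extensions of $C^*$-algebras and translation invariant asymptotic homomorphisms}, Math. Scand. 100 (2007).

\bibitem[MT5]{MT5} V. Manuilov and K. Thomsen, \emph{On the lack of inverses to $C^*$-extensions related to property T groups}, Canad. Math. Bull. 50 (2007).

\bibitem[MT6]{MT6} V. Manuilov and K. Thomsen, \emph{Semi-invertible extensions of $C^*$-algebras}, arXiv:1005.1999.

\bibitem[MT7]{MT7} V. Manuilov and K. Thomsen, \emph{Shape theory and extensions of $C^*$-algebras}, arXiv:1007.1663.

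\bibitem[MN]{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology 45 (2006).

\bibitem[O]{O} OpenAI, \emph{An explicit obstruction to nuclear norm-ultrapower embeddings}, preprint, September 2026, github.com/openai/math.

\bibitem[Ph]{Ph} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. 5 (2000).

\bibitem[Pi]{Pi} M. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12 (1997).

\bibitem[Sh]{Sh} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\bibitem[T1]{T1} K. Thomsen, \emph{On absorbing extensions}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[T2]{T2} K. Thomsen, \emph{Discrete asymptotic homomorphisms in $E$-theory and $KK$-theory}, Math. Scand. 92 (2003).

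\bibitem[W]{W} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991).

\end{thebibliography}

\end{document}
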